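# Surjective morphisms onto projective homogeneous varieties in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=G/P$, where $P$ is a possibly non-reduced parabolic subgroup in characteristic $p>0$. Demazure and Maccan studied $\mathrm{Aut}^0_X$, the component of the identity in $\mathrm{Hom}(X,X)$. We describe, as a scheme, the component of $\mathrm{Hom}(Z,X)$ through any surjective morphism from any projective variety $Z$. This holds for all $p$, outside a short list of factors of Picard rank one, and the list is sharp. The case $Z=X$ gives Maccan's theorem and corrects it for one family in characteristic two. We also prove the characteristic $p$ analogue of the Paranjape–Srinivas theorem on self-maps, with no separability hypothesis.

## 1. Introduction

The ground field $k$ is algebraically closed of characteristic $p>0$, and *variety* means integral projective $k$-scheme. A *parabolic variety* is a quotient $X=G/P$, where $G$ is semisimple adjoint and $P$ is a subgroup scheme containing a Borel subgroup $B$. It is a *flag variety* if $P$ is reduced. Every parabolic variety is a product of parabolic varieties of simple groups, its *factors*. We write ${}_mG$ for the kernel of the $m$-th Frobenius morphism of $G$.

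### 1.1. Known results

Let $G$ be simple. Demazure [De] proved that $\mathrm{Aut}^0_{G/P}=G$ for reduced $P\ne G$, with three exceptions. These are the maximal parabolic subgroups attached to the *exceptional pairs* $(C_n,\alpha_1)$, $(B_n,\alpha_n)$ and $(G_2,\alpha_1)$. For them the automorphism group $\hat G$ is adjoint of type $A_{2n-1}$, $D_{n+1}$ and $B_3$ respectively.

Maccan [M3] treated non-reduced $P$. In Picard rank at least two, $\mathrm{Aut}^0_X$ is either $G$ or a thickening ${}_m\hat G\cdot G$. More recently, Brion, Maccan and Srimathy [BMS] studied the forms and equivariant rigidity of these varieties, and Sotto [So] studied their tangent cohomology and liftability. These results concern $X$ itself and not its ramified covers.

Over $\mathbf C$, Paranjape and Srinivas [PS] showed that non-invertible finite self-maps of $G/P$ come from factors $\mathbf P^n$. Hwang and Mok showed, for large classes of Fano manifolds, that deformations of a surjective map come from automorphisms of the target [HM, Hw]. This property is called *target rigidity* [FH]. The results on self-maps that I know of in characteristic $p$ assume separability ([PS], for quadrics with $p\neq2$) or degree prime to $p$ [KT].

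### 1.2. Parabolic subgroups

Let $G$ be simple adjoint, with maximal torus $T\subset B$. The roots of $B$ are the *negative* roots, as in [Ja], and simple roots are numbered as in Bourbaki. The maximal reduced parabolic subgroup attached to a simple root $\alpha$ is $P^\alpha$. The base point of $G/P$ is $o$.

The *standard kernels* of $G$ are the following normal subgroups:

- the groups ${}_mG$, for $m\ge0$;
- if the Dynkin diagram has an edge of multiplicity $p$, the kernels $N_m$ of the very special isogeny onto the adjoint group of dual type, followed by $F^m$.

They form a chain, with ${}_mG\subset N_m\subset{}_{m+1}G$. For a long root $\gamma$ we have $N_m\cap U_\gamma={}_mG\cap U_\gamma$. If $K$ is a standard kernel, then $G/K$ is simple adjoint and $KP^\alpha/K$ is a maximal reduced parabolic subgroup of it.

We use the following classification [We, HL, M1, M2].

**(P1)** As a scheme, $P$ is the product of $P_{\rm red}$ and the groups $P\cap U_\gamma$ with $U_\gamma\not\subset P_{\rm red}$. If $P\cap U_\gamma$ has order $p^{h(\gamma)}$, the weights of the tangent space at $o$ are the $p^{h(\gamma)}\gamma$.

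**(P2)** If $P_{\rm red}=\bigcap_{\alpha\in S}P^\alpha$, then $G/P$ has Picard rank $|S|$. Moreover $P=\bigcap_{\alpha\in S}Q^\alpha$, where $Q^\alpha=K_\alpha P^\alpha$ for a standard kernel $K_\alpha$.

There is one exception. For $p=2$ and $G=G_2$, the group $Q^{\alpha_1}$ may instead be the preimage, under a power of Frobenius, of one of two *exotic* subgroups $\mathcal Q_1,\mathcal Q_2$. Both have reduced part $P^{\alpha_1}$. For $\mathcal Q_1$ we have $h(2\alpha_1+\alpha_2)=1$. For $\mathcal Q_2$ we have $h(\alpha_1)=h(\alpha_1+\alpha_2)=1$. All other values of $h$ are zero.

We have $G_2/\mathcal Q_1\cong\mathbf P^5$, and we put $M=G_2/\mathcal Q_2$. Thus a parabolic variety of Picard rank one is isomorphic to a flag variety or to $M$.

Suppose that $X=G/P$ has Picard rank at least two. After replacing $G$ by a quotient, we assume that $P$ contains no nontrivial standard kernel. A *base* of $X$ is a pair $(Q,K)$, where $K$ is a standard kernel and $Q$ is either some $P^\alpha$ or exotic (and then $\alpha=\alpha_1$), such that
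$$K\cap Q\subset P\subset Q\cap KP^\beta\ \text{ for some simple }\beta\ne\alpha,\qquad Q\subset KP^\alpha. \tag{1}$$

A base always exists:

- If no $Q^\alpha$ is of exotic type, then some $K_\alpha$ is trivial. Take $Q=P^\alpha$, and let $K$ be the smallest of the other $K_\beta$.
- If $P=\mathcal Q_i\cap{}_mGP^{\alpha_2}$ with $m\ge1$, take $(\mathcal Q_i,{}_mG)$.
- In the remaining case $G=G_2$ and $P\subset P^{\alpha_2}$. By (P1), $P=P^{\alpha_2}\cap{}_mGP^{\alpha_1}$ for some $m$. Take $(P^{\alpha_2},{}_mG)$.

A base gives morphisms
$$X\xrightarrow{\ \pi\ }Y=G/Q\xrightarrow{\ \xi\ }Y'=G/KP^\alpha,$$
where $\xi$ is finite and bijective.

### 1.3. Results

For a morphism $f:Z\to X$, let $\mathrm{Hom}(Z,X)_f$ be the connected component of $f$ in the Hom scheme. Consider the orbit map
$$\mathrm{Aut}^0_X\longrightarrow\mathrm{Hom}(Z,X)_f,\qquad a\mapsto a\circ f .$$
We call $X$ *target rigid* if this is an isomorphism of schemes for every variety $Z$ and every surjective $f$. We call $X$ *weakly target rigid* if it is always bijective on $k$-points. The variety $Z$ may be singular, and $f$ may be inseparable or wildly ramified.

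Let $\mathcal L$ be the following list.

- **(L1)** The projective spaces and, if $p=2$, the smooth odd-dimensional quadrics and $M$.
- **(L2)** If $p=2$, the Lagrangian Grassmannians $\mathrm{LG}(n,2n)$ with $n\ge3$. If $p=3$, the variety $G_2/P^{\alpha_2}$.

**Theorem A.** *A flag variety of a simple group is target rigid unless it is in $\mathcal L$. No variety in $\mathcal L$ is weakly target rigid.*

**Theorem B.** *Let $G$ be simple, and let $X=G/P$ have Picard rank at least two, with base $(Q,K)$. Let $f:Z\to X$ be surjective, and view $Z$ as a $Y'$-scheme through $\xi\pi f$.*

1. *The scheme $\mathrm{Hom}_{Y'}(Z,Y)$ is finite with a single point, and*
$$\mathrm{Hom}(Z,X)_f\cong G\times^K\mathrm{Hom}_{Y'}(Z,Y).$$
*The reduced component is the free orbit $G\cdot f$. In particular, $X$ is weakly target rigid.*
2. *If $Y\notin\mathcal L$ or $K=1$, then $X$ is target rigid.*
3. *If $Q=P^\alpha$ and $K={}_mG$, then $\mathrm{Hom}_{Y'}(Z,Y)$ is the fibre through $\pi f$ of the $m$-th Frobenius morphism of $\mathrm{Hom}(Z,Y)$.*

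*For $p\ge5$, the variety $X$ fails to be target rigid exactly when $Y$ is a projective space and $K\neq1$.*

The next theorem is the special case $f=\mathrm{id}_X$.

**Theorem C.** *In the setting of Theorem B, let $\hat G=\mathrm{Aut}^0_Y$, and let $m$ be the largest integer with ${}_mG\subset K$. Then*
$$\mathrm{Aut}^0_X=G\cdot\mathrm{Aut}_{Y/Y'}=\begin{cases}{}_m\hat G\cdot G&\text{if }Q\ne\mathcal Q_1,\\ {}_{m-1}\mathrm{PGL}_6\cdot G&\text{if }Q=\mathcal Q_1.\end{cases}$$
*Moreover $\hat G=G$, unless $Q=\mathcal Q_1$ or $Q=P^\alpha$ comes from an exceptional pair.*

The first line is due to Maccan. The second corrects [M3, Theorems 1(b) and 3, Corollary 5.2], where the group is given as ${}_m\mathrm{PGL}_6\cdot G$. In particular, for $m=1$ the group is $G_2$ and is reduced.

**Theorem D.** *Let $X$ be any parabolic variety.*

1. *$X$ is weakly target rigid if and only if no factor of $X$ is in $\mathcal L$.*
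2. *Suppose this holds, and write $X=G/P$ with $G=(\mathrm{Aut}^0_X)_{\rm red}$. Let a smooth connected algebraic group $H$ act on a variety $Z$. Then every surjective morphism $Z\to X$ is equivariant for a unique homomorphism $H\to G$.*
3. *Under the same hypothesis, the surjective endomorphisms of $X$ correspond bijectively to the isogenies $G\to G$ that map $P$ into a conjugate of $P$.*
4. *Every surjective endomorphism of $X$ is bijective if and only if no factor of $X$ is in* (L1).

For example, if $X\notin\mathcal L$ has Picard rank one, then every nonconstant endomorphism of $X$ is an automorphism composed with a power of Frobenius.

The proofs use Demazure's theorem and (P1), (P2), but none of the automorphism computations of [M3]. The use of trivial quotients of the tangent bundle along rational curves comes from the work of Paranjape–Srinivas and Hwang–Mok. The computation of $H^1$ in §3.3 follows the method of Andersen [An].

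## 2. Three lemmas

We write $\mathcal T_X$ for the tangent bundle. The tangent space of $\mathrm{Hom}(Z,X)$ at $f$ is $H^0(Z,f^*\mathcal T_X)$.

**Lemma 2.1.** *Let $X$ be a smooth variety.*

1. *If $f:Z\to X$ is surjective, the orbit map $\mathrm{Aut}^0_X\to\mathrm{Hom}(Z,X)_f$ is an immersion.*
2. *Let $H\subset \mathrm{Aut}^0_X$ be a smooth connected subgroup. Suppose that $\mathrm{Lie}\,H\to H^0(Z,f^*\mathcal T_X)$ is onto for every surjective $f:Z\to X$. Then $H=\mathrm{Aut}^0_X$ and $X$ is target rigid.*

*Proof.* (1) The map $\mathcal O_X\to f_*\mathcal O_Z$ is injective, and stays so after base change to any $k$-scheme. So the stabilizer scheme of $f$ is trivial, and the orbit map is an immersion [DG, III, §3].

(2) The orbit $Hf$ is a smooth subscheme whose tangent spaces are those of $\mathrm{Hom}(Z,X)$. It is therefore an open subscheme. For ample classes $L$ on $X$ and $L'$ on $Z$, surjectivity of $f$ is equivalent to
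$$(f^*L)^{\dim X}\cdot L'^{\,\dim Z-\dim X}>0 .$$
Hence every $k$-point of $\mathrm{Hom}(Z,X)_f$ is surjective. This connected scheme is thus a disjoint union of open $H$-orbits, so it equals $Hf$. Taking $f=\mathrm{id}$ gives $H=\mathrm{Aut}^0_X$. ∎

For a vector bundle $E$, a section $s$ and $e\geq0$, let $E^{(e)}$ and $s^{(e)}$ be the pullbacks by the $e$-th absolute Frobenius. In a local frame, the coordinates of $s^{(e)}$ are the $p^e$-th powers of those of $s$. We use the same notation for Frobenius twists of vector spaces and schemes.

A *Galois cover* is a finite surjective morphism $g:W\to X$ of normal varieties whose function field extension is Galois, with group $\Gamma$ say. A section $s$ of $g^*E$ has a *norm*
$$\mathrm{Nm}(s)=\prod_{\tau\in\Gamma}\tau s\in H^0(X,\mathrm{Sym}^nE),\qquad n=|\Gamma| .$$
The norm is nonzero if $s\ne0$. Its value at each point is a product of $n$ vectors. It vanishes at $g(w)$ whenever $s(w)=0$.

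**Lemma 2.2.** *Let $E$ be a vector bundle on a smooth variety $X$, let $f:Z\to X$ be surjective, and let $s\in H^0(Z,f^*E)$. Then there are $e\ge0$, a Galois cover $g:W\to X$ and $s'\in H^0(W,g^*E^{(e)})$ such that $s'$ and $s^{(e)}$ have the same image in the total space of $E^{(e)}$.*

*Proof.* The image $V_e$ of $s^{(e)}$ is integral, and is both proper and affine over $X$. So $V_e\to X$ is finite and surjective. The field $k(V_e)$ is generated over $k(X)$ by the $p^e$-th powers of the coordinates of $s$. It is therefore separable over $k(X)$ for large $e$. Let $W$ be the normalization of $X$ in a Galois closure, and let $s'$ be the induced map $W\to V_e$. ∎

Now let $G$ be simple, and let $E$ be an equivariant bundle on $X=G/P$ with fibre $E_o$. We use three standard facts.

- **(W1)** The module $H^0(X,E)$ has a filtration whose quotients embed in the modules $H^0(G/B,L(\lambda))$, where $\lambda$ runs through the weights of $E_o$. (Pull back to $G/B$ and filter by line bundles.) The module $H^0(G/B,L(\lambda))$ is zero unless $\lambda$ is dominant, and is trivial for $\lambda=0$ [Ja, II.2].
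- **(W2)** A nonzero dominant weight has a strictly positive coefficient on every simple root.
- **(W3)** A $G$-submodule of $H^0(X,E)$ whose elements all vanish at $o$ is zero.

**Lemma 2.3.** *Let $P\subset R\subsetneq G$ with $R$ reduced. Let $\mathcal T_\rho$ be the relative tangent bundle of the smooth morphism $\rho:G/P\to G/R$. Then $H^0(Z,f^*\mathcal T_\rho^{(e)})=0$ for every surjective $f:Z\to G/P$ and every $e\ge0$.*

*Proof.* Otherwise Lemma 2.2 and the norm give a nonzero section of $\mathrm{Sym}^n(\mathcal T_\rho^{(e')})$ for some $n\ge1$ and some $e'$. The weights of $(\mathcal T_\rho)_o$ are positive multiples of positive roots of the Levi subgroup of $R$. So each weight of this symmetric power is nonzero and has coefficient zero on some simple root. This contradicts (W1) and (W2). ∎

## 3. Vector fields along covers of flag varieties

**Proposition 3.1.** *Let $Y\notin\mathcal L$ be a flag variety of a simple group. Then $H^0(Z,f^*\mathcal T_Y)=H^0(Y,\mathcal T_Y)$ for every surjective $f:Z\to Y$.*

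Throughout this section, write $Y=G/P$ with $G=\mathrm{Aut}^0_Y$ and $P$ reduced, as Demazure's theorem allows. Then $H^0(Y,\mathcal T_Y)=\mathfrak g$, and $G$ has rank at least two. Let $I$ be the set of simple roots of the Levi subgroup, $\Phi_I$ its root system, and $S$ the set of the other simple roots. Put $\mathcal T=\mathcal T_Y$, so that $\mathcal T_o=\mathfrak g/\mathfrak p$. Let $x_\gamma$ be the root vectors of a Chevalley basis.

### 3.1. Roots and rational curves

**Lemma 3.2.** *Let $S=\{\alpha\}$. Suppose that $\delta\in\Phi_I^+$ and a real number $c>0$ satisfy $\langle\delta+c\alpha,\beta^\vee\rangle\ge0$ for all $\beta\in I$. Then one of the following holds:*

- (a) *$(G,\alpha)=(B_n,\alpha_1)$, with $n\ge2$ and $p\ne2$;*
- (b) *$(G,\alpha)=(G_2,\alpha_2)$, with $p\ne3$;*
- (c) *$(G,\alpha)=(C_n,\alpha_n)$, with $n\ge3$ and $p\ne2$. In this case $c\le\frac12$, with equality if $\delta+c\alpha$ is dominant.*

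*Proof.* The root $\delta$ is dominant in its irreducible component of $\Phi_I$, and it pairs positively with every neighbour of $\alpha$. So all neighbours of $\alpha$ lie in that component. Since the Dynkin diagram is a tree, $\alpha$ is an end node with a single neighbour $\beta$, and $I$ is connected.

The dominant roots of the relevant systems are as follows.

| Type | $A_r$ | $B_r\ (r\ge3)$ | $C_r\ (r\geq2)$ | $D_r\ (r\ge4)$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|
| Dominant roots | $\omega_1+\omega_r$ | $\omega_1,\ \omega_2$ | $2\omega_1,\ \omega_2$ | $\omega_2$ | $\omega_2$ | $\omega_1$ |

Suppose $G$ has type $D$, $E$ or $F$. Then, as a node of $I$, the root $\beta$ is one of:

- an interior node of $A_r$;
- an end node of $D_r$, with $r\ge4$;
- node $6$ of $E_6$, or node $7$ of $E_7$;
- node $3$ of $B_3$ or $C_3$.

By the table, none of these pairs positively with a dominant root. So $\alpha$ is an end node in type $A$, $B$, $C$ or $G_2$. Removing the exceptional pairs and the list $\mathcal L$ leaves (a), (b) and (c).

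In case (c) we have $\delta=\varepsilon_1-\varepsilon_n$, so $\delta+c\alpha=\varepsilon_1+(2c-1)\varepsilon_n$. Pairing with $\alpha_{n-1}^\vee$ and $\alpha_n^\vee$ gives the last assertion. ∎

For $\alpha\in S$, let $C_\alpha\cong\mathbf P^1$ be the orbit of $o$ under $\langle U_\alpha,U_{-\alpha}\rangle$. Let $\mathfrak p_y$ be the Lie algebra of the stabilizer of $y$, and put
$$\mathfrak m_\alpha=\sum_{y\in C_\alpha(k)}\mathfrak p_y,\qquad A_\alpha=\mathfrak m_\alpha/\mathfrak p\subset\mathcal T_o .$$
Since $\mathcal T$ is a quotient of $\mathfrak g\otimes\mathcal O_Y$, the following hold.

- **(C1)** The bundle $\mathcal T|_{C_\alpha}$ has the trivial quotient $(\mathfrak g/\mathfrak m_\alpha)\otimes\mathcal O$, whose fibre at $o$ is $\mathcal T_o/A_\alpha$.
- **(C2)** Every homomorphism $\mathcal T|_{C_\alpha}\to\mathcal O$ kills $A_\alpha$ at $o$. Indeed, it is given by a linear form on $\mathfrak g$ vanishing on each $\mathfrak p_y$.

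The space $\mathfrak m_\alpha$ lies in the sum of the $\alpha$-strings through the weights of $\mathfrak p$. So every weight of $A_\alpha$ has the form
$$\delta+c\alpha,\qquad\delta\in\Phi_I^+\cup\{0\},\quad c\in\mathbf Z_{\ge1}. \tag{2}$$
All such roots with $c=1$ occur. Indeed $[x_\alpha,\mathrm{Lie}\,T]=kx_\alpha$ because $G$ is adjoint, and $[x_\alpha,x_\delta]=\pm x_{\alpha+\delta}$ because $\delta-\alpha$ is not a root. This determines $A_\alpha$ in cases (a) and (b).

**Case (a).** Up to a character, $\mathcal T_o$ is the standard representation of $\mathrm{SO}_{2n-1}$. The space $A_\alpha$ contains all its weights except $\varepsilon_1+\varepsilon_2$. Hence the spaces $hA_\alpha$, for $h\in P(k)$, are exactly the hyperplanes $v^\perp$ with $v\neq0$ isotropic.

**Case (b).** For $0\le i\le3$, let $v_i\in\mathcal T_o$ be the class of $\pm x_{i\alpha_1+\alpha_2}$. Then $A_\alpha=\langle v_0,v_1\rangle$. With suitable signs, its translate by $u_{\alpha_1}(t)\in P(k)$ is
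$$A(t)=\langle\, v_0+tv_1+t^2v_2+t^3v_3,\ \ v_1+2tv_2+3t^2v_3\,\rangle . \tag{3}$$
A vector $av_0+bv_1$ lies in $A(t)$ only if $2bt-at^2=3bt^2-2at^3=0$. Hence $\bigcap_{t\in k}A(t)=0$.

**Lemma 3.3.** *If $S=\{\alpha\}$, then $\bigcap_{h\in P(k)}hA_\alpha=0$. If $\alpha,\beta\in S$ are distinct, then $A_\alpha\subset(\mathcal T_\rho)_o$, where $\rho:Y\to G/P^\beta$ is the projection.*

*Proof.* The second assertion follows from (2). For the first, note that the intersection is a $P$-module. If it is nonzero, it has a weight that is dominant for $\Phi_I$. This weight has the form (2), and $\delta\ne0$ because $\alpha$ has a neighbour. So Lemma 3.2 applies with $c\ge1$, which excludes (c). In cases (a) and (b), the descriptions above show that the intersection is zero. ∎

### 3.2. Descent along Galois covers

**Lemma 3.4.** *For a Galois cover $g:W\to Y$ and $e\ge0$, we have $H^0(W,g^*\mathcal T^{(e)})=H^0(Y,\mathcal T^{(e)})$.*

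*Proof.* We first show that a section $s$ of $g^*\mathcal T^{(e)}$ vanishing along a prime divisor $D\subset W$ is zero.

Suppose $s\ne0$. Then $\nu=\mathrm{Nm}(s)$ is nonzero and vanishes on the divisor $g(D)$. The curves $C_\alpha$ generate the cone of curves of $Y$, so $g(D)\cdot C_\alpha>0$ for some $\alpha\in S$. Every translate of this $C_\alpha$ meets $g(D)$.

Let $y$ be any point with $\nu(y)\ne0$. After a translation we may assume $y=o$. Write $\nu(o)=w_1\cdots w_n$ with nonzero $w_i\in\mathcal T_o^{(e)}$.

For $h\in P(k)$, restrict $\nu$ to $hC_\alpha$ and use (C1) to project it to the trivial bundle with fibre $\mathrm{Sym}^n\big((\mathcal T_o/hA_\alpha)^{(e)}\big)$. The resulting section is constant and vanishes where the curve meets $g(D)$, so it is zero. A symmetric algebra is a domain, so some $w_i$ lies in $(hA_\alpha)^{(e)}$.

For each $i$ this is a closed condition on $h$, and $P$ is irreducible. Therefore
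$$w_i\in\Big(\bigcap_{h\in P(k)}hA_\alpha\Big)^{(e)}\quad\text{for some }i .$$

If $|S|=1$, this contradicts Lemma 3.3. If $|S|\ge2$, fix $\beta\in S\setminus\{\alpha\}$ and let $\rho$ be as in that lemma. We have then shown that the image of $\nu$ in $\mathrm{Sym}^n\big((\mathcal T/\mathcal T_\rho)^{(e)}\big)$ vanishes at every point. This image is the norm of the image of $s$. So $s$ is a section of $g^*\mathcal T_\rho^{(e)}$, contradicting Lemma 2.3.

Now let $s$ be an arbitrary section. If $\tau\in\Gamma$ lies in the inertia group of a prime divisor $D$, then $\tau$ fixes $D$ pointwise. So $\tau s-s$ vanishes on $D$, and hence $\tau s=s$.

Let $\Gamma_0$ be the normal subgroup generated by these inertia groups. The morphism $W/\Gamma_0\to Y$ is étale in codimension one, hence étale by purity of the branch locus. The smooth projective rational variety $Y$ is simply connected [SGA1, X.3 and XI.1]. Thus $\Gamma_0=\Gamma$, and $s$ descends to $Y$. ∎

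### 3.3. Descent along Frobenius

**Lemma 3.5.** *Every section of $\mathcal T^{(e)}$ on $Y$ has the form $v^{(e)}$ with $v\in\mathfrak g$.*

*Proof.* Put $H_e=H^0(Y,\mathcal T^{(e)})$, so that $H_0=\mathfrak g$. Let $e\ge1$ and $q=p^e$.

The bundle $\mathcal T^{(e)}$ has a canonical flat connection $\nabla$, obtained by differentiating coordinates in frames pulled back from $\mathcal T$. A section is horizontal exactly when its coordinates are $p$-th powers, that is, when it comes from $H_{e-1}$. By induction, it suffices to show that the $G$-equivariant map
$$\nabla:H_e\longrightarrow\mathrm{Hom}(\mathcal T,\mathcal T^{(e)})$$
is zero. It kills $\mathfrak g^{(e)}$.

**All cases other than (a) and (b).** We claim that $T$ acts trivially on $H_e/\mathfrak g^{(e)}$.

Twist the sequence $0\to\mathfrak p\to\mathfrak g\to\mathcal T_o\to0$ by Frobenius and take the associated bundles on $G/B$. This embeds $H_e/\mathfrak g^{(e)}$ in the first cohomology of a bundle filtered by the $L(q\delta)$, where $\delta$ runs through the weights of $\mathfrak p$. Since $H^1(G/B,\mathcal O)=0$, we need only consider roots $\delta$.

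A root $\delta$ of $\mathfrak p$ has coefficient $\le0$ on each root of $S$, so it is not dominant. Choose a simple root $\theta$ with $\langle\delta,\theta^\vee\rangle<0$. Let $r$ be the $\mathbf P^1$-fibration of $G/B$ attached to $\theta$. Then $r_*L(q\delta)=0$, and so
$$H^1(G/B,L(q\delta))=H^0\big(R^1r_*L(q\delta)\big).$$
The weights of $R^1r_*L(q\delta)$ have the form $q\delta+j\theta$, with $j$ a positive integer [Ja, II.5.2].

Suppose that such a weight is dominant and nonzero. By (W2), $S=\{\theta\}$. Since the rank is at least two, (W2) also forces $\delta\in\Phi_I^+$. Lemma 3.2 then puts us in case (c) with $j/q=1/2$. This is impossible, because $p$ is odd in case (c). So zero is the only possible dominant weight, and (W1) proves the claim.

It follows that $\nabla(H_e)$ is a $G$-module of $T$-invariant sections. The weights of $\mathrm{Hom}(\mathcal T_o,\mathcal T_o^{(e)})$ have the form $q\gamma'-\gamma$ with $\gamma,\gamma'$ roots, and none of these is zero. So every element of $\nabla(H_e)$ vanishes at $o$, and $\nabla(H_e)=0$ by (W3).

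**Preparation for (a) and (b).** Let $\sigma\in H_e$, and let $\phi:\mathcal T_o\to\mathcal T_o^{(e)}$ be the value of $\nabla\sigma$ at $o$. On the curve $hC_\alpha$, compose $\nabla\sigma$ with the Frobenius twist of the trivial quotient (C1). Then (C2) gives
$$\phi(hA_\alpha)\subset(hA_\alpha)^{(e)}\qquad\text{for all }h\in P(k). \tag{4}$$
We also use the following observation, proved by comparing exponents modulo $d$.

$(*)$ Let $\lambda_t$ be a linear form with coefficients in $k[t^d]$. If $\lambda_t\big(\sum_{0\le i<d}t^iw_i\big)=0$ identically in $t$, then $\lambda_t(w_i)=0$ identically for each $i$.

**Case (a).** Here $q\ge3$. Let $v,v'$ be non-orthogonal isotropic vectors. Since $\dim\mathcal T_o\ge3$, there is a vector $w$, orthogonal to both, such that $v(t)=v+tw+t^2v'$ is isotropic for all $t$.

By (4), $\phi(v(t))$ lies in $(v(t)^\perp)^{(e)}$. This hyperplane is defined by pairing with $v(t)^{(e)}$, which is a linear form with coefficients in $k[t^q]$. By $(*)$, $\phi(v)$ is orthogonal to $v(t)^{(e)}$ for all $t$, and hence to $v'^{(e)}$.

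For fixed $v$, the possible $v'$ span $\mathcal T_o$, so $\phi(v)=0$. The isotropic vectors span, so $\phi=0$. By (W3), $\nabla(H_e)=0$.

**Case (b).** The space $A(t)$ is defined by linear forms with coefficients in $k[t]$. If $p=2$, then (3) becomes
$$A(t)=\langle v_0+t^2v_2,\ v_1+t^2v_3\rangle,$$
so the coefficients can be taken in $k[t^2]$. Since $p\ne3$, the space $A(t)^{(e)}$ is in all cases defined by forms with coefficients in $k[t^d]$ for some $d\ge4$. Indeed, take $d=2q$ if $p=2$, and $d=q$ if $p\geq5$.

Apply (4) and $(*)$ to the first vector in (3). This gives
$$\phi(v_i)\in\bigcap_{t\in k}A(t)^{(e)}=0\qquad(0\le i\le3).$$

Let $\mathcal D\subset\mathcal T$ be the invariant distribution with fibre $\langle v_0,\dots,v_3\rangle$, which has corank one. Applying the above to all translates of $\sigma$ shows that $\nabla\sigma$ kills $\mathcal D$. Since $\nabla$ is flat, $\nabla\sigma$ also kills $[\mathcal D,\mathcal D]$. Finally $\mathcal D+[\mathcal D,\mathcal D]=\mathcal T$, because
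$$[x_{\alpha_2},x_{3\alpha_1+\alpha_2}]=\pm x_{3\alpha_1+2\alpha_2}.$$
Hence $\nabla\sigma=0$. ∎

*Proof of Proposition 3.1.* Let $s\in H^0(Z,f^*\mathcal T)$, and choose $e$, $g$ and $s'$ as in Lemma 2.2. By Lemmas 3.4 and 3.5, $s'=g^*v^{(e)}$ for some $v\in\mathfrak g$. Hence $s^{(e)}=(f^*v)^{(e)}$. Since $Z$ is reduced, $s=f^*v$. ∎

## 4. Proofs of Theorems A and B

### Proof of Theorem A

The first assertion follows from Proposition 3.1 and Lemma 2.1.

For the second, call two varieties *linked* if there are bijective morphisms between them in both directions. For large $m$ we have bijective morphisms
$$G/P_{\rm red}\to G/P\to G/{}_mGP_{\rm red}\cong G/P_{\rm red}.$$
So parabolic varieties with the same reduced stabilizer are linked. This gives the following links.

- For $p=2$, the quadric $\mathrm{PSp}_{2n}/N_0P^{\alpha_1}$ is linked to $\mathbf P^{2n-1}$, and $M$ is linked to $\mathbf P^5$.
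- For $p=2$, the variety $\mathrm{LG}(n,2n)=\mathrm{SO}_{2n+1}/N_0P^{\alpha_n}$ is linked to the spinor variety, whose automorphism group has type $D_{n+1}$.
- For $p=3$, the variety $G_2/P^{\alpha_2}\cong G_2/N_0P^{\alpha_1}$ is linked to the five-dimensional quadric, whose automorphism group has type $B_3$.

If $X$ is in (L1), choose a bijective morphism $r:\mathbf P^N\to X$. Composing $r$ with the endomorphisms of $\mathbf P^N$ given by forms of degree $d$ yields a connected family of distinct surjections onto $X$. Its dimension is unbounded as $d$ grows.

If $X$ is in (L2), choose a bijective morphism $r:\tilde X\to X$ from the linked variety above. The family $r\circ\mathrm{Aut}^0_{\tilde X}$ has dimension $\dim\mathrm{Aut}^0_{\tilde X}>\dim\mathrm{Aut}^0_X$.

In both cases $X$ is not weakly target rigid. ∎

### Proof of Theorem B

The group $G$ acts faithfully on $Y$, hence on $X$. For $Q=P^\alpha$ this is part of Demazure's theorem. For exotic $Q$ it holds because $G_2(k)$ and $\mathrm{Lie}\,G_2$ are simple when $p=2$.

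Put $G'=G/K$ and $X'=G/KP$. We claim that
$$X=Y\times_{Y'}X'. \tag{5}$$
The natural map is $G$-equivariant over $Y=G/Q$. On the fibres over $o$ it is $Q/P\to KQ/KP$. This is an isomorphism, because $Q\cap KP=(Q\cap K)P=P$ by (1).

**Part (1).** By (1), there is a projection
$$\rho:X'\to Y''=G/(KP^\alpha\cap KP^\beta).$$
Here $Y''$ is a flag variety of $G'$ of Picard rank two. So $Y''\notin\mathcal L$ and $\mathrm{Aut}^0_{Y''}=G'$. For any surjective $f':Z\to X'$, Lemma 2.3 and Proposition 3.1 give an injection
$$H^0(Z,f'^*\mathcal T_{X'})\hookrightarrow H^0(Z,(\rho f')^*\mathcal T_{Y''})=\mathrm{Lie}\,G',$$
which is the identity on $\mathrm{Lie}\,G'$. By Lemma 2.1, $\mathrm{Hom}(Z,X')_{f'}\cong G'$.

Now let $f'$ be the composite of $f$ with $X\to X'$. Let $\mathcal H$ be the preimage of $\mathrm{Hom}(Z,X')_{f'}$ in $\mathrm{Hom}(Z,X)$. It is open and closed, and it maps equivariantly to $G/K$. Hence $\mathcal H\cong G\times^K\mathcal H_0$, where $\mathcal H_0$ is the fibre over $f'$. By (5),
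$$\mathcal H_0=\mathrm{Hom}_{X'}(Z,X)=\mathrm{Hom}_{Y'}(Z,Y).$$

This scheme is locally of finite type. It has exactly one $k$-point, because $\xi$ is injective and $Z$ is reduced. So it is finite, and $\mathcal H(k)=G(k)\cdot f$. In particular $\mathcal H$ is connected and equals $\mathrm{Hom}(Z,X)_f$. By Lemma 2.1(1), its reduced subscheme is isomorphic to $G$.

**The case $f=\mathrm{id}_X$.** Every $k$-point of $\mathrm{Hom}(X,X)_{\rm id}$ is an automorphism, so this component is $\mathrm{Aut}^0_X$.

By (5), $\pi$ is smooth with connected fibres, so $\pi_*\mathcal O_X=\mathcal O_Y$ universally. Since $\xi$ is affine, it follows that $\mathrm{Hom}_{Y'}(X,Y)=\mathrm{Hom}_{Y'}(Y,Y)$. The only $k$-point of this scheme is the identity, so it equals $\mathrm{Aut}_{Y/Y'}$. Thus
$$\mathrm{Aut}^0_X\cong G\times^K\mathrm{Aut}_{Y/Y'}, \tag{6}$$
where $\mathrm{Aut}_{Y/Y'}$ acts on $X$ through the first factor of (5).

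**Part (2).** If $K=1$, then $Y=Y'$ and (1) gives the result. If $Y\notin\mathcal L$, then $\mathrm{Hom}(Z,Y)_{\pi f}=\mathrm{Aut}^0_Y$ by Theorem A. A scheme-valued point $a$ of this group satisfies $\xi a\pi f=\xi\pi f$ exactly when $\xi a=\xi$. So $\mathrm{Hom}_{Y'}(Z,Y)=\mathrm{Aut}_{Y/Y'}$, and (6) shows that $X$ is target rigid.

**Part (3).** Here $\xi$ is the relative Frobenius $F_Y^m$. A scheme-valued point $\varphi$ of $\mathrm{Hom}(Z,Y)$ satisfies
$$F_Y^m\circ\varphi=\varphi^{(m)}\circ F_Z^m,$$
and $\varphi\mapsto\varphi^{(m)}$ is the $m$-th relative Frobenius of $\mathrm{Hom}(Z,Y)$. Since $Z$ is reduced, $F_Z^m$ is schematically dominant, and it remains so over any $k$-scheme. Hence $\xi\varphi=\xi\pi f$ if and only if $\varphi^{(m)}=(\pi f)^{(m)}$.

**The last assertion.** For $p\ge5$ we always have $Q=P^\alpha$ and $K={}_mG$, and $\mathcal L$ consists of the projective spaces. By (2), it remains to treat $Y=\mathbf P^N$ with $m\ge1$.

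Let $f:Z\to X$ be the base change along $\pi$ of an endomorphism $h$ of $\mathbf P^N$ given by forms of degree $d$. By (3), the tangent space of $\mathrm{Hom}_{Y'}(Z,Y)$ is
$$H^0(Z,(\pi f)^*\mathcal T_Y)=H^0(\mathbf P^N,h^*\mathcal T_{\mathbf P^N}).$$
By the Euler sequence its dimension is unbounded in $d$. So $X$ is not target rigid. ∎

## 5. Proof of Theorem C

The following statement is [M3, Proposition 5.1]. We give an independent proof.

**Lemma 5.1.** $\mathrm{Aut}^0_M=G_2$.

*Proof.* The group $G=G_2$ acts faithfully, so it suffices to show that $h^0(M,\mathcal T_M)\le14$. By (P1), the weights of $(\mathcal T_M)_o$ are
$$2\alpha_1,\quad 2\alpha_1+2\alpha_2,\quad 3\alpha_1+\alpha_2,\quad \omega_1=2\alpha_1+\alpha_2,\quad \omega_2=3\alpha_1+2\alpha_2 .$$
Only the last two are dominant, and $\omega_2$ is the highest. Projection to the highest weight is $B$-equivariant. It gives a $G$-map from $H^0(M,\mathcal T_M)$ to $H^0(G/B,L(\omega_2))$, which has dimension $14$.

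As in (W1), the kernel $V$ of this map embeds in $H^0(G/B,L(\omega_1))$. So the weights of $V$ are short roots or zero. The image of $V$ under evaluation at $o$ is therefore a $\mathcal Q_2$-submodule of the line of weight $\omega_1$.

That line is not $\mathcal Q_2$-stable. Indeed $x_{\alpha_1}\in\mathrm{Lie}\,\mathcal Q_2$, while
$$[x_{\alpha_1},x_{2\alpha_1+\alpha_2}]=\pm3x_{3\alpha_1+\alpha_2}\notin\mathrm{Lie}\,\mathcal Q_2 .$$
So the image is zero, and $V=0$ by (W3). ∎

*Proof of Theorem C.* By (6), every scheme-valued point of $\mathrm{Aut}^0_X$ is, locally for the flat topology, a product $ga$ with $g\in G$ and $a\in\mathrm{Aut}_{Y/Y'}$. It descends to $Y$, which gives a homomorphism $\mathrm{Aut}^0_X\to\hat G$ with image $G\cdot\mathrm{Aut}_{Y/Y'}$.

Suppose that $ga$ acts trivially on $Y$. Then $g$ acts trivially on $Y'$, so $g\in K$. Thus $ga$ acts trivially on $X'$ as well, and hence on $X$ by (5). This proves that
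$$\mathrm{Aut}^0_X=G\cdot\mathrm{Aut}_{Y/Y'}\subset\hat G .$$

By Demazure's theorem and Lemma 5.1, $\hat G=G$ unless $Q=\mathcal Q_1$ or $Q=P^\alpha$ is exceptional. If $\hat G=G$, there is nothing more to prove. Three cases remain.

**(i) $Q=P^\alpha$ and $K={}_mG$.** By Theorem B(3), $\mathrm{Aut}_{Y/Y'}={}_m\hat G$.

**(ii) $K=N_m$, and $(G,\alpha)$ is $(B_n,\alpha_n)$ or $(G_2,\alpha_1)$.** All roots of the Levi subgroup of $P^\alpha$ are long. By (P1),
$$P^\alpha\cap N_mP^\beta=P^\alpha\cap{}_mGP^\beta .$$
So $(P^\alpha,{}_mG)$ is also a base, and (i) applies.

**(iii) $p=2$, and either $K=N_m$ with $(G,\alpha)=(C_n,\alpha_1)$, or $Q=\mathcal Q_1$.** Put $\ell=m$ in the first case. Put $\ell=m-1$ and $n=3$ in the second.

In both cases $Y=\mathbf P(V)$ for a symplectic space $(V,\omega)$ of dimension $2n$. We have $\xi=F^\ell\circ\eta$, where $\eta$ is the projection of $Y$ to $G/N_0P^{\alpha_1}$ in the first case, and to $G/{}_1GP^{\alpha_1}$ in the second.

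Let $\kappa$ be a quadratic form on $V$ with polarization $\omega$. The quadric $z^2=\kappa(x)$ projects onto $\mathbf P(V)$. In the first case this projection is induced by the very special isogeny $\mathrm{SO}_{2n+1}\to\mathrm{PSp}_{2n}$. In the second it is the degree two map $G_2/P^{\alpha_1}\to G_2/\mathcal Q_1$. In both cases its composite with $\eta$ is the Frobenius morphism of the quadric. Hence
$$\eta(x)=\big(x_1^2:\dots:x_{2n}^2:\kappa(x)\big). \tag{7}$$

Let $J\subset\mathrm{PGL}(V)$ be the subgroup scheme of those $a$ with $\eta a=\eta$. The Frobenius morphism of $Y$ factors through $\eta$, so $J$ has height at most one. By (7),
$$\mathrm{Lie}\,J=\{u\in\mathrm{End}\,V:\ \omega(x,ux)=0\text{ for all }x\}\,/\,k\cdot\mathrm{id}.$$
This space has dimension $n(2n-1)-1$.

We claim that $J\subset G$. Since $J$ has height at most one, this can be checked on Lie algebras [DG, II, §7]. In the first case, polarization shows that each such $u$ lies in $\mathfrak{sp}(V)$. In the second case, $J$ contains ${}_1G$ and $\dim\mathrm{Lie}\,J=14$, so $J={}_1G$.

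Finally, $\xi=\eta^{(\ell)}\circ F_Y^\ell$. As in the proof of Theorem B(3), $\mathrm{Aut}_{Y/Y'}$ is therefore the preimage of $J^{(\ell)}$ under $F^\ell:\hat G\to\hat G^{(\ell)}$. Hence
$${}_\ell\hat G\subset\mathrm{Aut}_{Y/Y'}\subset{}_\ell\hat G\cdot G,$$
and $\mathrm{Aut}^0_X={}_\ell\hat G\cdot G$. ∎

**Remark.** Formula (7) explains the discrepancy with [M3]. For $Q=\mathcal Q_1$, the incidence relation defining $X$ involves
$$\xi(x)=\big(x_1^{2^m}:\dots:x_6^{2^m}:\kappa(x)^{2^{m-1}}\big).$$
The last coordinate is not a $2^m$-th power, and ${}_m\mathrm{PGL}_6$ does not preserve $\xi$.

## 6. Proof of Theorem D

**(1)** Write $X=\prod X_i$. Then $\mathrm{Hom}(Z,X)=\prod\mathrm{Hom}(Z,X_i)$ and $\mathrm{Aut}^0_X=\prod\mathrm{Aut}^0_{X_i}$.

If no $X_i$ is in $\mathcal L$, each is weakly target rigid by Theorems A and B, and so is $X$. If $X_1\in\mathcal L$, choose a surjection $f_1:Z_1\to X_1$ whose component is not a single orbit. The product of $f_1$ with the identity of the other factors has the same property.

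**(2)** By Demazure's theorem and Theorem B, $G$ is semisimple adjoint, with one simple factor for each $X_i$. By (1) and Lemma 2.1, the orbit map identifies $G$ with the reduced subscheme of $\mathrm{Hom}(Z,X)_f$.

Since $H$ is reduced and connected, the morphism $h\mapsto f\circ h$ factors through this subscheme. This gives a unique morphism $\varphi:H\to G$ with $f\circ h=\varphi(h)\circ f$. By uniqueness, $\varphi$ is a homomorphism.

**(3)** Let $f$ be a surjective endomorphism, and let $\varphi:G\to G$ be given by (2). If $\varphi$ killed a simple factor, then $f$ would be constant along the corresponding $X_i$ and could not be surjective. So $\varphi$ is an isogeny. It maps $P$ into the stabilizer of $f(o)$.

Conversely, suppose that an isogeny $\varphi$ maps $P$ into the stabilizer of a point $x$. This point is unique, since the Borel subgroup $\varphi(B)$ has only one fixed point. Then $gP\mapsto\varphi(g)x$ is a surjective endomorphism. The two constructions are mutually inverse.

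**(4)** Suppose that no factor of $X$ is in (L1). Replace each factor in (L2) by the linked variety from §4, which is not in $\mathcal L$. This gives a bijective morphism $r:X\to\tilde X$, where $\tilde X$ has no factor in $\mathcal L$.

Write $X=G/P$ and let $f$ be a surjective endomorphism. By (2), $rf$ is equivariant for an action of $G$ on $\tilde X$. So $rf$ is a projection $G/P\to G/P'$, with $P\subset P'$ and $\dim P=\dim P'$. Reduced parabolic subgroups are connected, so $P_{\rm red}=P'_{\rm red}$. Hence $rf$ is bijective, and so is $f$.

Conversely, a factor $X_1$ in (L1) is linked to some $\mathbf P^N$. Consider a composite
$$X_1\to\mathbf P^N\to\mathbf P^N\to X_1,$$
where the outer maps are bijective and the middle map raises coordinates to a power $d>1$ prime to $p$. It is surjective and not injective. Its product with the identity of the other factors is a non-bijective surjective endomorphism of $X$. ∎

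The example after Theorem D follows from (3) and the isogeny theorem. A self-isogeny of a simple adjoint group is either an automorphism composed with a power of Frobenius, or it exchanges long and short simple roots. In the second case it cannot map $P^\alpha$ into a conjugate of $P^\alpha$.

## References

- [An] H. H. Andersen, *The first cohomology group of a line bundle on $G/B$*, Invent. Math. 51 (1979).
- [BMS] M. Brion, M. Maccan, S. Srimathy, *Complete homogeneous varieties over a field*, arXiv:2610.21497.
- [De] M. Demazure, *Automorphismes et déformations des variétés de Borel*, Invent. Math. 39 (1977), 179–186.
- [DG] M. Demazure, P. Gabriel, *Groupes algébriques*, Masson, 1970.
- [FH] B. Fu, J.-M. Hwang, *Classification of non-degenerate projective varieties with non-zero prolongation and application to target rigidity*, Invent. Math. 189 (2012).
- [HL] W. Haboush, N. Lauritzen, *Varieties of unseparated flags*, Contemp. Math. 153 (1993).
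- [HM] J.-M. Hwang, N. Mok, *Birationality of the tangent map for minimal rational curves*, Asian J. Math. 8 (2004), 51–63.
- [Hw] J.-M. Hwang, *Unobstructedness of deformations of holomorphic maps onto Fano manifolds of Picard number 1*, J. reine angew. Math. 637 (2009).
- [Ja] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.
- [KT] T. Kawakami, B. Totaro, *Endomorphisms of varieties and Bott vanishing*, J. Algebraic Geom. 34 (2025).
- [M1] M. Maccan, *Projective homogeneous varieties of Picard rank one in small characteristic*, arXiv:2303.12391.
- [M2] M. Maccan, *Parabolic subgroups in characteristics two and three*. The classification is restated in [M3, §2].
- [M3] M. Maccan, *Automorphism group of flag varieties with non-reduced stabilizer*, arXiv:2507.04549.
- [PS] K. H. Paranjape, V. Srinivas, *Self maps of homogeneous spaces*, Invent. Math. 98 (1989), 425–444.
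- [SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.
- [So] N. Sotto, *Equivariant deformation theory and deformations of homogeneous varieties*, arXiv:2610.25590.
- [We] C. Wenzel, *Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field*, Trans. Amer. Math. Soc. 337 (1993), 211–218.
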